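\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Listing Hopf-Galois Structures]
{Listing the Hopf-Galois Structures on a Cyclic Extension of
Squarefree Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{12F10, 16T05}
\keywords{Hopf-Galois structures; groups of squarefree order; skew braces}

\begin{abstract}
Alabdali and Byott counted the Hopf-Galois structures on a cyclic
field extension of squarefree degree $n$, both by type and in
total. We give a short proof of their two formulae. Each structure
corresponds to a group operation on the set of integers modulo $n$,
and we list these operations explicitly. The main step rests on the
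fact that a cycle of length $q$ on $q$ points commutes only with its
own powers. No calculation in a holomorph is needed.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $L/K$ be a Galois extension of finite degree $n$, with group
$\Gamma$. By a theorem of Greither and Pareigis \cite{GP}, finding the
Hopf-Galois structures on $L/K$ amounts to finding the regular groups
of permutations of $\Gamma$ which are normalised by the left
translations. Such a group has order $n$, and its isomorphism class is
known as the type of the structure.

Much is known when $\Gamma$ is cyclic. Kohl \cite{Ko98} counted the
structures in odd prime power degree, Byott \cite{By04} did so when
the degree is a product of two distinct primes, and Tsang \cite{Ts}
determined which types occur in any degree. The count for squarefree
degree is due to Alabdali and Byott \cite{AB18}, who later extended it
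to arbitrary Galois groups of squarefree order \cite{AB20}.

The purpose of this paper is to give a simpler proof of the two
theorems of \cite{AB18}. Throughout, $n$ is squarefree and $L/K$ is
cyclic of degree $n$. The letters $p$ and $q$ denote primes, and
$\varphi$ and $\mu$ are the functions of Euler and M\"obius. We write
$\omega(g)$ for the number of primes dividing $g$, and $v(p,g)$ for
the number of these which are congruent to $1$ modulo $p$.

\begin{theorem}[Alabdali--Byott] \label{by-type}
Suppose that the group $G$ has order $n=dgz$, where $g$ is the order
of its commutator subgroup $G'$ and $z$ is the order of its centre
$Z(G)$. The number of Hopf-Galois structures on $L/K$ of type $G$ is
$2^{\omega(g)}\varphi(d)$.
\end{theorem}

\begin{theorem}[Alabdali--Byott] \label{total}
In total, $L/K$ has
\begin{equation} \label{AB-formula}
 \sum_{dgz=n} 2^{\omega(g)} \mu(z) \prod_{p \mid d}
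 \left(p^{v(p,g)}-1\right)
\end{equation}
Hopf-Galois structures, the sum being over all ordered factorisations
of $n$ into three positive integers.
\end{theorem}

We read both theorems off from a list of the structures. Identify
$\Gamma$ with the additive group of the ring $\Z_n=\Z/n\Z$. The
structures then correspond to certain group operations $*$ on the set
$\Z_n$, which we call admissible (see \S\ref{prelim-HGS}). For a
factorisation $n=gm$, put
$$ E(g)=\{k \in \Z_g : k^m=1, \mbox{ and } k \not\equiv 1
   \!\!\pmod{q} \mbox{ for all } q \mid g\}. $$
Thus $E(1)$ has one element. For $k \in E(g)$ and $u \in \Z_n$, the
power $k^u$ is well defined and depends only on $u$ modulo $m$. We
also have the semidirect product
$$ G(g,k)=\langle \sigma,\tau : \sigma^g=\tau^m=1,\
   \tau\sigma\tau^{-1}=\sigma^k \rangle $$
of order $n$.

\begin{theorem} \label{list}
Choose a factorisation $n=gm$, an element $k \in E(g)$, and, for each
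prime $q \mid g$, one of the two rules
\begin{align}
 u*v &\equiv u+k^u v \pmod{q}, \tag{I} \label{I} \\
 u*v &\equiv k^{-v}u+v \pmod{q}. \tag{II} \label{II}
\end{align}
Together with $u*v \equiv u+v \pmod{m}$, the chosen rules define an
admissible operation on $\Z_n$, and $(\Z_n,*) \cong G(g,k)$. Every
admissible operation on $\Z_n$ comes from exactly one such choice.
\end{theorem}

The proof in \cite{AB18} determines $\Aut(G)$ for each $G$, finds a
formula for powers in the holomorph of $G$, and evaluates the
resulting single and double sums case by case modulo each prime. It
then passes from generators to regular subgroups, and from these to
Hopf-Galois structures. The total requires a separate count of
isomorphism classes by M\"obius inversion. The more general argument
in \cite{AB20} builds on the same calculations. We need none of these
steps. Passing to quotients reduces the problem to the case where
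$|G'|$ is a prime $q$, and this case is settled in Lemma \ref{key} by
considering a permutation of $q$ points. The only results we quote are
the theorem of Greither and Pareigis and the classical presentation of
groups of squarefree order, both of which are also used in
\cite{AB18}.

Several ingredients come from earlier work. Admissible operations are
the skew braces of Guarnieri and Vendramin \cite{GV} with a prescribed
multiplicative group. Their connection with Hopf-Galois structures is
explained in \cite{SV,ST}, and opposite operations are studied in
\cite{KT}. The use of characteristic subgroups is standard; see
\cite[\S2]{Ts}. Operations obeying (I) at every prime are among the
examples of Childs \cite{Ch}, and a twofold choice at each prime
already emerges from the calculation in \cite[\S5]{AB18}. The idea of
choosing between a structure and its opposite by looking at a normal
Sylow subgroup goes back to Kohl \cite{Ko13,Ko16}, and was developed
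by Campedel, Caranti and Del Corso \cite{CCD}. Lemma \ref{key} is a
variant of that idea.

\section{Preliminaries on Hopf-Galois structures} \label{prelim-HGS}

The facts in this section are well known, but we include their
proofs. Let $(\Gamma,+)$ be a finite abelian group. Let $*$ be another
group operation on the set $\Gamma$ with identity $0$, and write
$\bar{c}$ for the inverse of $c$ in $G=(\Gamma,*)$. We call $*$
\emph{admissible} if
\begin{equation} \label{adm}
 c+(u*v)=(c+u)*\bar{c}*(c+v) \qquad \mbox{for all } c,u,v \in \Gamma.
\end{equation}
Define permutations $\lambda_c$ of $\Gamma$ by
\begin{equation} \label{lambda}
 c+u=c*\lambda_c(u).
\end{equation}
Then (\ref{adm}) says precisely that each $\lambda_c$ is an
automorphism of $G$. The identity (\ref{adm}) passes to direct
products, and to nonempty subsets closed under both operations. By its
symmetry, it also passes to the \emph{opposite} operation
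$(u,v) \mapsto v*u$.

\begin{lemma} \label{GP}
The Hopf-Galois structures on an extension with Galois group $\Gamma$
are in bijection with the admissible operations $*$ on $\Gamma$. The
structure belonging to $*$ has type $(\Gamma,*)$.
\end{lemma}
\begin{proof}
By \cite{GP}, the structures are in bijection with the regular
subgroups $N \subseteq \Perm(\Gamma)$ normalised by all the
translations $u \mapsto c+u$. If $N$ is any regular subgroup, let
$\eta_u$ be its unique element taking $0$ to $u$, and set
$u*v=\eta_u(v)$. This is a bijection from regular subgroups to group
operations with identity $0$, and $N \cong (\Gamma,*)$. Translation by
$c$ is $\eta_c\lambda_c$, so it normalises $N$ if and only if
$\lambda_c$ does. As $\lambda_c$ fixes $0$, this means that
$\lambda_c\eta_u\lambda_c^{-1}=\eta_{\lambda_c(u)}$ for all $u$, that
is, $\lambda_c \in \Aut(\Gamma,*)$.
\end{proof}

\begin{lemma} \label{basic}
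Let $*$ be admissible, and let $G=(\Gamma,*)$.
\begin{itemize}
\item[(i)] The map $c \mapsto \lambda_c$ is a homomorphism
  $(\Gamma,+) \to \Aut(G)$.
\item[(ii)] If $|\Gamma|$ is prime, then $*$ coincides with $+$.
\item[(iii)] A characteristic subgroup $M$ of $G$ is also a subgroup
  of $(\Gamma,+)$, and $*$ induces admissible operations on $M$ and on
  $\Gamma/M$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By (\ref{lambda}), we have
$$ c+c'+u=c*\lambda_c\bigl(c'*\lambda_{c'}(u)\bigr)
   =(c+c')*\lambda_c\lambda_{c'}(u). $$

(ii) Here $|\Aut(G)|=|\Gamma|-1$, so the homomorphism in (i) is trivial.

(iii) For every $c$ we have $c+M=c*\lambda_c(M)=c*M$. Taking $c \in M$
shows that $M$ is closed under $+$. As the two kinds of coset agree,
both operations descend to $\Gamma/M$, and so does (\ref{adm}).
\end{proof}

When $\Gamma=\Z_n$, a characteristic subgroup of $G$ of index $r$ must
therefore be $r\Z_n$, and $*$ can be reduced modulo $r$.

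\section{Preliminaries on groups of squarefree order}

The following is the squarefree case of the theorem of H\"older,
Burnside and Zassenhaus on groups with cyclic Sylow subgroups
\cite[10.1.10]{Ro}.

\begin{lemma} \label{holder}
Each group of order $n$ is isomorphic to $G(g,k)$ for some $g \mid n$
and $k \in E(g)$.
\end{lemma}

The next result is also standard (compare \cite[\S3]{AB18}).

\begin{proposition} \label{groups}
Let $G=G(g,k)$ with $k \in E(g)$, and let $d$ be the order of $k$ in
$\Z_g^\times$.
\begin{itemize}
\item[(i)] We have $G'=\langle\sigma\rangle$ and
  $Z(G)=\langle\tau^d\rangle$. In particular, $G'$ and $G/G'$ are
  cyclic, $|G'|=g$, and $n=dg|Z(G)|$.
\item[(ii)] Exactly $\varphi(d)$ elements $k' \in E(g)$ satisfy
  $G(g,k') \cong G$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) As $k-1$ is a unit modulo $g$, the commutator $\sigma^{k-1}$
generates $\langle\sigma\rangle$, and $G/\langle\sigma\rangle$ is
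cyclic. The element $\sigma^i\tau^j$ commutes with $\tau$ if and only
if $g \mid i$, and with $\sigma$ if and only if $d \mid j$.

(ii) The image of $G$ in $\Aut(G')=\Z_g^\times$ is $\langle k\rangle$.
So if $G(g,k') \cong G$, then $k'$ is one of the $\varphi(d)$
generators of $\langle k\rangle$. Conversely, such a generator lies in
$E(g)$ and equals $k^j$ with $j$ prime to $d$. By the Chinese
Remainder Theorem, we may take $j$ prime to $n/g$. Replacing $\tau$ by
$\tau^j$ then shows that $G \cong G(g,k^j)$.
\end{proof}

\section{Commutator subgroup of prime order}

We come to the main step. Note that taking the opposite operation
interchanges the rules (I) and (II), with $k$ replaced by $k^{-1}$.

\begin{lemma} \label{key}
Let $n=qm$, let $*$ be an admissible operation on $\Z_n$, and let
$G=(\Z_n,*)$. Suppose that $|G'|=q$ and that $u*v \equiv u+v \pmod{m}$
for all $u$, $v$. Then $*$ obeys one of the rules {\rm (I)},
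{\rm (II)} for some $k \in \Z_q$ with $k^m=1 \neq k$.
\end{lemma}
\begin{proof}
Put $A=m\Z_n$ and $B=q\Z_n$, so that $\Z_n=A \oplus B$. Reduction
modulo $m$ is a homomorphism from $G$ onto $(\Z_m,+)$. Its kernel $A$
has order $q$, so $A=G'$. Consider the coset $C=1+A=1*A$, which has
$q$ elements. It generates $G$, so an automorphism of $G$ is
determined by its values on $C$. By (\ref{lambda}), we have
$\lambda_c(u) \equiv u \pmod{m}$, so every $\lambda_c$ permutes $C$.

Since $G/A$ is cyclic and $G$ is nonabelian, $A$ is not central.
Choose $a \in A$ and $w \in G$ with $a*w \neq w*a$. These two products
cannot both equal $a+w$. Replacing $*$ by its opposite if necessary,
we may assume that $a*w \neq a+w$, and hence that $\lambda_a \neq \id$.
By Lemma \ref{basic}(i), $\lambda_a$ has order $q$, so it acts on $C$
as a $q$-cycle.

Let $y \in B$. By Lemma \ref{basic}(i) again, $\lambda_y$ commutes
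with $\lambda_a$ and has order dividing $m$. But a $q$-cycle on $q$
points commutes only with its own powers, so $\lambda_y$ also has
order dividing $q$. Hence $\lambda_y=\id$, that is,
\begin{equation} \label{B-trivial}
 y*v=y+v \qquad \mbox{for all } y \in B,\ v \in \Z_n.
\end{equation}

Thus $*$ agrees with $+$ on $B$. It does so on $A$ as well, by Lemma
\ref{basic}(ii) and (iii). The subgroup $B \cong \Z_m$ of $G$ acts on
$A \cong \Z_q$ by conjugation, so there is some $k \in \Z_q$ with
$k^m=1$ and $y*x*\bar{y}=k^y x$ for $y \in B$, $x \in A$. As $G=B*A$
is nonabelian, $k \neq 1$. Finally, write $u=y+x$ and $v=y'+x'$ with
$y$, $y' \in B$ and $x$, $x' \in A$. Using (\ref{B-trivial}), we find
$$ u*v=y*x*y'*x'=y*y'*(k^{-y'}x)*x'=y+y'+k^{-y'}x+x'. $$
Modulo $q$, this is (II).
\end{proof}

\section{Hopf-Galois structures of a given type}

\begin{proof}[Proof of Theorem \ref{list}]
\emph{Every admissible operation is listed.} Let $*$ be admissible,
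and put $G=(\Z_n,*)$, $g=|G'|$ and $m=n/g$. By Lemma \ref{holder} and
Proposition \ref{groups}(i), both $G'$ and $G/G'$ are cyclic. For each
$p \mid m$, the subgroup of index $p$ in $G$ containing $G'$ is
characteristic. By Lemma \ref{basic}(ii) and (iii), $*$ therefore
reduces to $+$ modulo $p$. Hence $u*v \equiv u+v \pmod{m}$.

For each $q \mid g$, the subgroup of index $q$ in $G'$ is also
characteristic in $G$. So $*$ reduces to an admissible operation on
$\Z_{qm}$, whose commutator subgroup has order $q$. Lemma \ref{key}
gives (I) or (II) modulo $q$, with a constant depending on $q$. The
Chinese Remainder Theorem combines these constants into one element
$k \in E(g)$.

\smallskip
\emph{Every listed operation is admissible.} This is clear if $g=1$.
If $g=q$ is prime, rule (I) defines the semidirect product
$$ (x,y)*(x',y')=(x+k^y x',\,y+y') $$
on $\Z_{qm}=\Z_q \times \Z_m$. Here
$\lambda_{(x,y)}(x',y')=(k^{-y}x',y')$, which is an automorphism. Rule
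(II) follows on taking opposites. For any $g>1$, the reduction maps
embed $\Z_n$ in $\prod_{q \mid g}\Z_{qm}$, respecting both
operations. So $*$ is an admissible group operation in this case too.

\smallskip
\emph{Type and uniqueness.} Take a listed operation. It agrees with
$+$ on $m\Z_n$ and on $g\Z_n$. Hence the elements $\sigma=(1,0)$ and
$\tau=(0,1)$ of $\Z_n=\Z_g \times \Z_m$ have orders $g$ and $m$ under
$*$, and so generate $(\Z_n,*)$. We have
\begin{equation} \label{relation}
 \tau*\sigma=(k\sigma)*\tau.
\end{equation}
Indeed, both sides are $1$ modulo $m$, while modulo $q$ both are $k$
under rule (I) and both are $1$ under rule (II). Thus
$(\Z_n,*) \cong G(g,k)$. The operation determines $g$, as the order of
the commutator subgroup, and hence $\sigma$ and $\tau$. It then
determines $k$ by (\ref{relation}), and the residue of $\tau*\sigma$
modulo $q$ shows which rule was chosen at $q$.
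\end{proof}

\begin{proof}[Proof of Theorem \ref{by-type}]
By Lemma \ref{holder} and Proposition \ref{groups}, the pairs giving a
group isomorphic to $G$ all have first entry $g=|G'|$, and there are
$\varphi(d)$ of them. By Theorem \ref{list} and Lemma \ref{GP}, each
pair accounts for $2^{\omega(g)}$ structures, one for each choice of
rules.
\end{proof}

\section{Proof of Theorem \ref{total}}

The equation $k^m=1$ has $\gcd(q-1,m)$ solutions in $\Z_q$, one of
which is $k=1$. By Theorem \ref{list}, the total number of structures
is therefore
\begin{equation} \label{positive}
 \sum_{h \mid n} 2^{\omega(h)}|E(h)|
 =\sum_{hm=n}\ \prod_{q \mid h}\bigl(2\gcd(q-1,m)-2\bigr).
\end{equation}
Expand the product, and write $h=gt$, where $t$ is the product of the
primes at which the term $-2$ is taken. Since $m$ is squarefree, we
have $\prod_{q \mid g}\gcd(q-1,m)=\prod_{p \mid m}p^{v(p,g)}$. So
(\ref{positive}) equals
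$$ \sum_{gtm=n} 2^{\omega(g)}(-2)^{\omega(t)}\prod_{p \mid m}p^{v(p,g)}
   =\sum_{g \mid n} 2^{\omega(g)}\prod_{p \mid (n/g)}
   \left(p^{v(p,g)}-2\right). $$
Now write each factor on the right as $(p^{v(p,g)}-1)-1$ and expand
again, with $z$ the product of the primes at which the last term $-1$
is taken. The result is (\ref{AB-formula}). \qed

\section{Examples}

Unlike (\ref{AB-formula}), the sum (\ref{positive}) has no negative
terms. Its term for $h$ counts the structures whose type has
commutator subgroup of order $h$. This term vanishes if $h$ is
divisible by the smallest prime factor of $n$.

\subsection{Two Primes}
Let $n=pq$ with $p \mid (q-1)$. The terms for $h=1$ and $h=q$ give one
structure of cyclic type and $2(p-1)$ of nonabelian type, as found in
\cite{By04}.

\subsection{Three Primes}
Let $n=p_1p_2p_3$ with $p_1<p_2<p_3$, and put
$c_{ij}=\gcd(p_i,p_j-1)$. The terms for $h=1$, $p_2$, $p_3$, $p_2p_3$
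give the total
$$ 1+2(c_{12}-1)+2(c_{13}c_{23}-1)+4(c_{12}-1)(c_{13}-1). $$
This covers the eight cases tabulated in \cite[\S7]{AB18}.

\subsection{Four Primes}
For $n=1806=2 \cdot 3 \cdot 7 \cdot 43$, the nonzero terms are as
follows.
$$ \begin{array}{|c|cccccccc|} \hline
 h & 1 & 3 & 7 & 43 & 21 & 129 & 301 & 903 \\ \hline
 |E(h)| & 1 & 1 & 5 & 41 & 1 & 13 & 25 & 1 \\
 2^{\omega(h)}|E(h)| & 1 & 2 & 10 & 82 & 4 & 52 & 100 & 8 \\ \hline
\end{array} $$
There are thus $259$ structures, in agreement with
(\ref{AB-formula}). The value $211$ given in the March 2017 preprint
of \cite{AB18} arises because the table there omits the factorisation
$(d,g,z)=(14,129,1)$, which contributes two types with $24$ structures
each. The omission does not affect the theorems of that paper.

\end{document}
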